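\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The limit curve in the generalized Schur--Siegel--Smyth trace problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the limit points of the normalized coefficients of minimal polynomials of totally positive algebraic integers, a problem posed by Pratt, Shakan and Zaharescu. They fill the region above a continuous, strictly decreasing curve, which we express as a Legendre transform of weighted integer Chebyshev constants. The curve starts at the Schur--Siegel--Smyth constant and satisfies a reflection law. Apart from its right endpoint, it lies strictly below the curve that had been conjectured.

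We also describe the joint behaviour of all the coefficients. The curves that a sequence of such polynomials can trace correspond, through the $S$-transform, to pairs formed by a measure and a number that records the escape of roots to infinity. Extremal sequences exist and lose nothing at $0$ or at infinity, but no sequence is extremal for all coefficients at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about how small the coefficients of the minimal polynomial of a totally positive algebraic integer can be. Let $\FF$ be the set of monic irreducible polynomials in $\Z[x]$ whose roots are all positive. For $f\in\FF$ of degree $n$ we write
\[
f(x)=\sum_{k=0}^n(-1)^ke_k(f)\,x^{n-k}
\qquad\text{and}\qquad
M_k(f):=\left(\frac{e_k(f)}{\binom nk}\right)^{1/k},\quad 1\le k\le n .
\]
Maclaurin's inequalities and the integrality of $e_n(f)$ give
\begin{equation}\label{eq:maclaurin}
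M_1(f)\ge M_2(f)\ge\dots\ge M_n(f)\ge1 .
\end{equation}

The first of these means is the subject of the Schur--Siegel--Smyth trace problem, which asks for the constant
\[
\lambda:=\liminf_{f\in\FF,\ \deg f\to\infty}M_1(f).
\]
Schur \cite{Sch18} proved that $\sqrt e\le\lambda\le2$. The lower bound was raised by Siegel \cite{Sie45}, Smyth \cite{Smy84} and many others, recently to $1.80203$ \cite{OSS25} and $1.80220$ \cite{NG26}. The value $\lambda=2$ was expected until Smith \cite{Smi24} showed that $\lambda<1.89831$.

Pritsker \cite{Pri13} asked the same question for a coefficient of any fixed index. Pratt, Shakan and Zaharescu \cite{PSZ16} then proposed to treat all coefficients together, by finding the limit points of
\[
\PP:=\bigl\{(k/n,\,M_k(f)) \ :\ f\in\FF,\ n=\deg f,\ 1\le k\le n\bigr\}.
\]
The points coming from Siegel's examples, the minimal polynomials of $4\cos^2(\pi/p)$ with $p$ prime, approach the curve
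\begin{equation}\label{eq:sigma}
\sigma(c):=\left(\frac{(2-c)^{2-c}}{(4-4c)^{1-c}}\right)^{1/c},\qquad \sigma(0)=2,\quad\sigma(1)=1 .
\end{equation}
They conjectured that this curve is the lower boundary of the set of limit points \cite[Conjecture 1.3]{PSZ16}, and they proved a weaker lower bound by extending Siegel's method. Smith's theorem contradicts the conjecture at $c=0$, and the reciprocals of Siegel's polynomials contradict it near $c=1$. Neither fact tells us what the set of limit points is. Our main result identifies it.

\subsection{The limit curve}

For $s>0$ consider the weighted integer Chebyshev constant
\begin{equation}\label{eq:t}
t(s):=\inf\left\{\sup_{x\ge0}\frac{|Q(x)|^{1/N}}{x+s}\ :\ N\ge1,\ 0\ne Q\in\Z[x],\ \deg Q\le N\right\}.
\end{equation}
If $s$ is an integer, the substitution $y=1/(x+s)$ shows that $t(s)$ is the usual integer Chebyshev constant $t_\Z([0,1/s])$. We define $\Lambda(0):=\lambda$, $\Lambda(1):=1$ and
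\begin{equation}\label{eq:Lambda}
\Lambda(c):=\left(c^c(1-c)^{1-c}\,\inf_{s>0}\frac{s^{c-1}}{t(s)}\right)^{1/c}\qquad\text{for }0<c<1 .
\end{equation}

\begin{theorem}\label{thm:main}
The set of limit points of $\PP$ is
\[
\{(c,y)\ :\ 0\le c\le1,\ y\ge\Lambda(c)\}.
\]
\end{theorem}

\begin{theorem}\label{thm:curve}
The function $\Lambda$ is continuous and strictly decreasing on $[0,1]$. Moreover,
\begin{enumerate}
\item $\Lambda(c)^c=\Lambda(1-c)^{1-c}$ for all $c\in[0,1]$;
\item $\Lambda(c)<\sigma(c)$ for all $c\in[0,1)$.
\end{enumerate}
\end{theorem}

Here are three consequences, which are worked out in Section \ref{sec:applications}.
\begin{itemize}
\item (Finitely many exceptions) Given $\varepsilon>0$, all but finitely many $f\in\FF$ satisfy $M_k(f)>\Lambda(k/\deg f)-\varepsilon$ for every $k$.
\item (The middle coefficient) We have $\Lambda(1/2)<1.409$, whereas $\sigma(1/2)=1.6875$.
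\item (The last coefficients) The slope of $\Lambda$ at $c=1$ is $-\log\lambda$. Thus the trace constant governs both ends of the curve.
\end{itemize}

We stress that no closed form is known for $\lambda$ or for $t(s)$, and we do not obtain one. Theorem \ref{thm:main} reduces the problem for all coefficients exactly to these classical constants.

\subsection{All coefficients at once}

The proof rests on a description of the curves that a sequence in $\FF$ can trace. Let $\mu$ be a probability measure on $(0,\infty)$ for which $\log x$ is integrable, and let $a\ge0$. We call $(\mu,a)$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
a\deg Q+\int\log|Q|\dd\mu\ge0\qquad\text{for all }0\ne Q\in\Z[x].
\end{equation}
We denote by $S_\mu$ Voiculescu's $S$-transform, which is recalled in Section \ref{ssec:S}.

\begin{theorem}\label{thm:curves}
For a function $y:(0,1)\to(0,\infty)$ the following are equivalent.
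\begin{enumerate}
\item There are $f_j\in\FF$ of degrees $n_j\to\infty$ such that $M_{k_j}(f_j)\to y(c)$ whenever $k_j/n_j\to c\in(0,1)$.
\item There is an admissible pair $(\mu,a)$ such that
\begin{equation}\label{eq:y}
y(c)=\exp\left(\frac ac-\frac1c\int_0^c\log S_\mu(-u)\dd u\right)\qquad\text{for all }c\in(0,1).
\end{equation}
\end{enumerate}
The pair $(\mu,a)$ is determined by $y$.
\end{theorem}

We say that a sequence $f_j\in\FF$ of degrees $n_j\to\infty$ is \emph{extremal at} $c\in(0,1)$ if $M_{k_j}(f_j)\to\Lambda(c)$ for some integers $k_j$ with $k_j/n_j\to c$. The conjecture of \cite{PSZ16} would make one family extremal at every $c$. The actual picture is different.

\begin{theorem}\label{thm:extremal}
Let $0<c<1$.
\begin{enumerate}
\item There is a sequence, extremal at $c$, all of whose roots lie in one compact subinterval of $(0,\infty)$.
\item If $(f_j)$ is extremal at $c$, then $|f_j(0)|^{1/n_j}\to1$. Its root distributions are tight, and each of their weak limits has compact support in $(0,\infty)$.
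\item If $c$ is small enough, no sequence is extremal at both $c$ and $1-c$.
\end{enumerate}
\end{theorem}

\subsection{Quick overview of the proof}

Up to a factor $n+1$, the coefficient $e_k(f)$ equals the minimum of $|f(-s)|/s^{n-k}$ over $s>0$. We are therefore led to minimize $\int\log(x+s)\dd\mu$ over limiting root distributions $\mu$. For the trace the weight is $x$, which outgrows every logarithm. The weight $\log(x+s)$ is borderline: a few enormous roots leave $\mu$ unchanged, and yet they multiply the coefficients by $e^{an}$ and relax the arithmetic constraints to \eqref{eq:admissible}. This is why we work with pairs $(\mu,a)$.

Our main tool moves the distant part of $\mu$, together with $a$, onto the arcsine law of an interval $[0,L]$. The move preserves admissibility, and its cost can be computed exactly. It reduces Theorem \ref{thm:curves} to Smith's theorem for compactly supported measures. It also strictly improves any pair with $a>0$ or with unbounded support, and the symmetry $x\mapsto1/x$ gives the same conclusion at the origin. Siegel's polynomials have roots accumulating at $0$, so they are never extremal.

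\subsection{Relation to earlier work}

The arithmetic input is Smith's theorem, stated below as Theorem \ref{thm:smith}. The function $t(s)$ is, up to normalization, the one attached to Farey intervals by Flammang, Rhin and Smyth \cite{FRS97}.

Duality between limits of algebraic integers and auxiliary polynomials is due to Smith \cite{Smi24} for the trace. For general heights it was developed by Burgos Gil, Menares, Qu and Sombra \cite{BMQS26} and by Qu and Yang \cite{QY26}. The latter paper proves Montgomery's conjecture on $t_\Z([0,1])$ and contains approximation theorems that allow escape to infinity. Propositions \ref{prop:realize} and \ref{prop:duality} belong to this circle of results. We give direct proofs in the form we need, and claim no novelty for the principle behind them.

On the analytic side, saddle point formulas for the coefficients of polynomials with positive roots go back to \cite{HS76,VFO87}; see also \cite{JKM25}. Their expression through the $S$-transform is due to Arizmendi, Fujie, Perales and Ueda \cite[Theorem 1.1 and Section 10.2]{AFPU24}, who obtain the limit \eqref{eq:y} with $a=0$ when the first moments converge.

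\subsection{Organization of the paper}

Section \ref{sec:prelim} collects preliminaries. The next three sections build the tools.
\begin{itemize}
\item Section \ref{sec:pairs} attaches a curve to each pair and compares it with the coefficients.
\item Section \ref{sec:admissible} shows that the admissible pairs are exactly the limits of $\FF$.
\item Section \ref{sec:minimizers} identifies the minimum and studies the minimizers.
\end{itemize}
The four theorems are proved in Section \ref{sec:proofs}, and Section \ref{sec:applications} contains examples and applications.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and measures}

For a polynomial $f$ with roots $\alpha_1,\dots,\alpha_n$ we put $\mu_f:=\frac1n\sum_i\delta_{\alpha_i}$. Throughout, $Q$ denotes a nonzero polynomial in $\Z[x]$. If $f\in\FF$ and $\deg f>\deg Q$, the resultant of $f$ and $Q$ is a nonzero integer, and hence
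\begin{equation}\label{eq:resultant}
\int\log|Q|\dd\mu_f\ge0 .
\end{equation}
We use the converse in the following form.

\begin{theorem}[{Smith \cite[Theorem 1.5]{Smi24}}]\label{thm:smith}
Let $I\subset\R$ be a compact interval of length greater than $4$. Let $\mu$ be a probability measure on $I$ with $\int\log|Q|\dd\mu\ge0$ for all $Q$. Then there are distinct monic irreducible polynomials $f_j\in\Z[x]$, with all roots in $I$, such that $\mu_{f_j}\to\mu$ weakly.
\end{theorem}

Only finitely many monic integer polynomials of a given degree have all their roots in $I$, so $\deg f_j\to\infty$. If $I\subset[0,\infty)$, it follows that $f_j\in\FF$ for large $j$.

\subsection{The \texorpdfstring{$S$}{S}-transform}\label{ssec:S}

Let $\mu$ be a probability measure on $(0,\infty)$. For $u\in(0,1)$ there is a unique $s_\mu(u)>0$ with
\[
\int\frac{x}{x+s_\mu(u)}\dd\mu(x)=u ,
\]
and the $S$-transform of $\mu$ is given by
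\begin{equation}\label{eq:S}
S_\mu(-u)=\frac{1-u}{u\,s_\mu(u)} .
\end{equation}
It determines the Cauchy transform of $\mu$ on the negative axis, and therefore it determines $\mu$.

\begin{lemma}[{\cite[Lemmas 2 and 4]{HM13}}]\label{lem:S}
The function $u\mapsto1/S_\mu(-u)$ is constant if $\mu$ is a Dirac measure and strictly decreasing otherwise. As $u\to0$ it tends to $\int x\dd\mu\in(0,\infty]$.
\end{lemma}

\subsection{The arcsine law}

We write $\omega_L$ for the probability measure $\mathrm{d}x/(\pi\sqrt{x(L-x)})$ on $[0,L]$, and we set
\[
\gamma_L(s):=\int\log(x+s)\dd\omega_L(x)-\log\frac L4\qquad\text{for }s>0 .
\]

\begin{lemma}\label{lem:arcsine}
For every $Q$ of degree $m$ and every $x\ge0$,
\begin{align}
\int\log|Q|\dd\omega_L&\ge m\log\frac L4,\label{eq:arc1}\\
\log|Q(x)|&\le\int\log|Q|\dd\omega_L+m\log\frac{4(x+L)}{L}.\label{eq:arc2}
\end{align}
Moreover $\gamma_L(s)\ge0$, and $\gamma_L(s)\to0$ as $L\to\infty$ for fixed $s$.
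\end{lemma}

\begin{proof}
Every $\beta\in\mathbb C$ can be written as $\beta=\frac L4(w+2+w^{-1})$ with $|w|\ge1$. The classical formula for the equilibrium potential of an interval is
\[
\int\log|x-\beta|\dd\omega_L(x)=\log\frac{L|w|}{4}.
\]
Since $|\beta|\le L|w|$, we also have $|x-\beta|\le(x+L)|w|$ for $x\ge0$. Summing over the roots $\beta$ of $Q$ gives \eqref{eq:arc1} and \eqref{eq:arc2}; for \eqref{eq:arc1} we use that the leading coefficient is a nonzero integer. For $\beta=-s$ we get $\gamma_L(s)=\log|w|$, where $|w|+|w|^{-1}=2+4s/L$.
\end{proof}

\section{Coefficients and the \texorpdfstring{$S$}{S}-transform}\label{sec:pairs}

In this section we attach a curve to a measure together with a number $a$. We show that it approximates the means $M_k$ and that it behaves well under limits.

\begin{notation}[Pairs]
A \emph{pair} $\mm=(\mu,a)$ consists of a probability measure $\mu$ on $(0,\infty)$ with $\log x$ integrable and a number $a\ge0$, such that $a+\int\log x\dd\mu\ge0$. For $s>0$ and $0<c<1$ we set
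\begin{align*}
h_\mm(s)&:=a+\int\log(x+s)\dd\mu, &
J_\mm(Q)&:=a\deg Q+\int\log|Q|\dd\mu,\\
E_\mm(c)&:=\inf_{s>0}\bigl(h_\mm(s)-(1-c)\log s\bigr), &
y_\mm(c)&:=\exp\frac{E_\mm(c)-H(c)}{c},
\end{align*}
where $H(c):=-c\log c-(1-c)\log(1-c)$. Each $f\in\FF$ gives a pair $\mm_f:=(\mu_f,0)$. We write $\mm_j\to\mm$ if the measures converge weakly and $h_{\mm_j}(1)\to h_\mm(1)$. This convergence is metrizable.
\end{notation}

Admissibility means that $J_\mm(Q)\ge0$ for all $Q$. The last condition in the definition of a pair is the case $Q=x$. Every pair satisfies
\begin{equation}\label{eq:hbounds}
|h_\mm(s)-h_\mm(s')|\le|\log s-\log s'|\qquad\text{and}\qquad h_\mm(s)\ge\log(1+s).
\end{equation}
The first bound holds for the integrand. For the second, Jensen's inequality for the convex increasing function $v\mapsto\log(e^v+s)$ gives $h_\mm(s)\ge a+\log(e^{-a}+s)\ge\log(1+s)$.

\begin{lemma}\label{lem:profile}
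For a pair $\mm=(\mu,a)$, the infimum defining $E_\mm(c)$ is attained at $s_\mu(c)$, and $y_\mm(c)$ equals the right-hand side of \eqref{eq:y}. In particular, $y_\mm$ determines $\mm$. It is nonincreasing, and strictly decreasing unless $\mu$ is a Dirac measure.
\end{lemma}

\begin{proof}
The function $v\mapsto h_\mm(e^v)-(1-c)v$ is strictly convex, with derivative $c-\int x/(x+e^v)\dd\mu$. So its minimum is at $e^v=s_\mu(c)$, and $E_\mm'(c)=\log s_\mu(c)$. From $x+s\ge x^cs^{1-c}$ we get, for every $s>0$,
\[
a+c\int\log x\dd\mu\le E_\mm(c)\le h_\mm(s)-(1-c)\log s .
\]
Letting $c\to0$ and then $s\to\infty$ shows that $E_\mm(0+)=a$. By \eqref{eq:S},
\[
E_\mm(c)-H(c)=a+\int_0^c\log\frac{u\,s_\mu(u)}{1-u}\dd u=a-\int_0^c\log S_\mu(-u)\dd u .
\]
This proves the formula, and it shows that $y_\mm$ determines $a$ and $S_\mu$. The monotonicity follows from Lemma \ref{lem:S}.
\end{proof}

\begin{lemma}\label{lem:saddle}
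If $f\in\FF$ has degree $n$ and $1\le k<n$, then
\[
\bigl|\log M_k(f)-\log y_{\mm_f}(k/n)\bigr|\le\frac{\log(n+1)}{k}.
\]
\end{lemma}

\begin{proof}
Write $e_i=e_i(f)$. We have $\exp(nh_{\mm_f}(s))=\sum_ie_is^{n-i}\ge e_ks^{n-k}$ for all $s>0$. By Newton's inequalities the ratios $e_{i+1}/e_i$ decrease. Hence for $s=e_{k+1}/e_k$ no term of the sum exceeds the term $i=k$. Therefore
\[
0\le nE_{\mm_f}(k/n)-\log e_k\le\log(n+1).
\]
The quantity $nH(k/n)-\log\binom nk$ lies in the same interval. Subtract and divide by $k$.
\end{proof}

\begin{lemma}[Continuity and compactness]\label{lem:compact}
Let $\mm_j$ be pairs and let $c_j\to c\in(0,1)$.
\begin{enumerate}
\item If $\mm_j\to\mm$, then $y_{\mm_j}(c_j)\to y_\mm(c)$, and $\limsup_jJ_{\mm_j}(Q)\le J_\mm(Q)$ for every $Q$.
\item If $y_{\mm_j}(c_j)$ is bounded above, then a subsequence of $(\mm_j)$ converges to a pair.
\end{enumerate}
\end{lemma}

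\begin{proof}
(1) The function $\log((x+s)/(x+1))$ is bounded and continuous, so $h_{\mm_j}(s)\to h_\mm(s)$ for all $s$. Thus the convex functions $h_{\mm_j}(e^v)-(1-c_j)v$ converge pointwise, and hence locally uniformly. Their limit tends to $+\infty$ as $|v|\to\infty$, so their minima converge. For the second claim let $m=\deg Q$ and write
\begin{equation}\label{eq:J}
J_\mm(Q)=m\,h_\mm(1)+\int\log\frac{|Q(x)|}{(1+x)^m}\dd\mu .
\end{equation}
The integrand is upper semicontinuous and bounded above on $[0,\infty)$.

(2) Write $\mm_j=(\mu_j,a_j)$ and $s_j=s_{\mu_j}(c_j)$. By \eqref{eq:hbounds},
\[
E_{\mm_j}(c_j)\ge\log(1+s_j)-(1-c_j)\log s_j\ge\min\{c_j,1-c_j\}\,|\log s_j| .
\]
So $\log s_j$ is bounded. Hence $h_{\mm_j}(s_j)$ is bounded, and by \eqref{eq:hbounds} so is $h_{\mm_j}(1)$. It follows that $(\mu_j)$ is tight on $[0,\infty)$. Along a subsequence, $\mu_j\to\mu$ weakly and $h_{\mm_j}(1)\to h$. By lower semicontinuity, $a:=h-\int\log(1+x)\dd\mu\ge0$. The argument with \eqref{eq:J} for $Q=x$ gives $a+\int\log x\dd\mu\ge0$. In particular $\mu(\{0\})=0$, and $(\mu,a)$ is a pair.
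\end{proof}

\begin{corollary}\label{cor:limits}
Let $f_j\in\FF$ have degrees $n_j\to\infty$, and let $k_j/n_j\to c\in(0,1)$.
\begin{enumerate}
\item If $\mm_{f_j}\to\mm$, then $\mm$ is admissible and $M_{k_j}(f_j)\to y_\mm(c)$.
\item If $M_{k_j}(f_j)$ is bounded, then a subsequence of $(\mm_{f_j})$ converges.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine \eqref{eq:resultant} with Lemmas \ref{lem:saddle} and \ref{lem:compact}.
\end{proof}

\section{Admissible pairs}\label{sec:admissible}

Our aim here is to prove that every admissible pair is a limit of polynomials. The following construction reduces this to the compactly supported case, and it will be used again in Section \ref{sec:minimizers}.

\begin{lemma}[Sweeping]\label{lem:sweep}
Let $\mm=(\mu,a)$ be admissible, $L>4$ and $R>0$. Put
\[
\eta:=\mu((R,\infty)),\qquad
b:=a+\int_{(R,\infty)}\log\frac{4(x+L)}{L}\dd\mu,\qquad
\delta:=\frac{b}{\log(L/4)},
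\]
and
\[
\nu:=\frac{\mu|_{(0,R]}+(\eta+\delta)\,\omega_L}{1+\delta}.
\]
Then $\mm':=(\nu,0)$ is admissible, and for all $s>0$,
\begin{equation}\label{eq:cost}
(1+\delta)\,h_{\mm'}(s)=h_\mm(s)+\int_{(R,\infty)}\log\frac{x+L}{x+s}\dd\mu+(\eta+\delta)\,\gamma_L(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ have degree $m$. Integrating \eqref{eq:arc2} over $(R,\infty)$, and using \eqref{eq:arc1}, we find
\[
\eta\int\log|Q|\dd\omega_L\ge\int_{(R,\infty)}\log|Q|\dd\mu-m(b-a)
\qquad\text{and}\qquad
\delta\int\log|Q|\dd\omega_L\ge mb .
\]
Hence $(1+\delta)\int\log|Q|\dd\nu\ge J_\mm(Q)\ge0$. Next,
\[
(1+\delta)\,h_{\mm'}(s)=\int_{(0,R]}\log(x+s)\dd\mu+(\eta+\delta)\Bigl(\log\frac L4+\gamma_L(s)\Bigr).
\]
By the definitions of $b$ and $\delta$, we have $(\eta+\delta)\log(L/4)=a+\int_{(R,\infty)}\log(x+L)\dd\mu$. This gives \eqref{eq:cost}.
\end{proof}

\begin{proposition}\label{prop:realize}
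For every admissible pair $\mm$ there are $f_j\in\FF$ with $\deg f_j\to\infty$ and $\mm_{f_j}\to\mm$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:sweep} with $R=L$, and let $L\to\infty$. Then $\eta\to0$. For $x>L\ge8$ we have $4(x+L)/L\le x$, so $b\to a$ and $\delta\to0$. Hence $\nu\to\mu$ weakly. For $s=1$ the integral in \eqref{eq:cost} lies between $0$ and $\eta\log2$, so $h_{\mm'}(1)\to h_\mm(1)$. Thus $\mm'\to\mm$.

Each $\nu$ is supported in $[0,L]$, where $\log(1+x)$ is bounded and continuous. By Theorem \ref{thm:smith}, each $\mm'$ is therefore a limit of pairs $\mm_f$ with $\deg f\to\infty$. A diagonal argument completes the proof.
\end{proof}

\begin{proposition}\label{prop:mean}
If $(\mu,0)$ is admissible, then $\int x\dd\mu\ge\lambda$.
\end{proposition}

\begin{proof}
We may assume that the mean of $\mu$ is finite. Apply Lemma \ref{lem:sweep} with $L=8$. The measure $\nu$ has compact support, so Theorem \ref{thm:smith} gives $\int x\dd\nu\ge\lambda$. As $R\to\infty$ we have $\eta\to0$ and $\delta\to0$, and therefore $\int x\dd\nu\to\int x\dd\mu$.
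\end{proof}

\begin{lemma}[Reflection]\label{lem:reflect}
For a pair $\mm=(\mu,a)$, let $\mu^*$ be the image of $\mu$ under $x\mapsto1/x$, and let $\mm^*:=(\mu^*,\,a+\int\log x\dd\mu)$. Then $\mm\mapsto\mm^*$ is an involution on pairs that preserves admissibility, and
\[
h_{\mm^*}(1/s)=h_\mm(s)-\log s,\qquad E_{\mm^*}(c)=E_\mm(1-c).
\]
\end{lemma}

\begin{proof}
It is immediate that $\mm^*$ is a pair and that $\mm^{**}=\mm$. The first identity follows from $x(x^{-1}+s^{-1})=(x+s)/s$, and it implies the second. If $Q$ has degree $m$, then $Q^*(x):=x^mQ(1/x)$ is a nonzero integer polynomial of degree at most $m$. Hence
\[
J_{\mm^*}(Q)=ma+\int\log|Q^*|\dd\mu\ge J_\mm(Q^*).\qedhere
\]
\end{proof}

\section{Minimizers}\label{sec:minimizers}

We now minimize $h_\mm(s)$ over admissible pairs. We first identify the minimum with $\tau(s):=-\log t(s)$, and then we study the pairs that attain it.

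\begin{proposition}\label{prop:duality}
For every $s>0$, the minimum of $h_\mm(s)$ over admissible pairs $\mm$ exists and equals $\tau(s)$.
\end{proposition}

\begin{proof}
Let $\mathcal U$ be the set of functions
\[
u(x)=\frac1N\log|Q(x)|-\log(x+s),\qquad N\ge1,\quad\deg Q\le N .
\]
They extend to continuous maps $[0,\infty]\to[-\infty,\infty)$, and $\inf_{u\in\mathcal U}\max u=-\tau(s)$. Taking products of powers of polynomials shows that $\mathcal U$ is closed under convex combinations with positive rational weights.

If $\mm=(\mu,a)$ is admissible and $u\in\mathcal U$, then
\[
\max u\ge\int u\dd\mu\ge-a-\int\log(x+s)\dd\mu=-h_\mm(s).
\]
So $h_\mm(s)\ge\ell$ will follow for the value $\ell:=\tau(s)$ once we note that this bound holds for every $u$: taking the infimum over $u$ gives $-\tau(s)\ge-h_\mm(s)$, that is,
\begin{equation}\label{eq:weak}
h_\mm(s)\ge\tau(s)\qquad\text{for every admissible }\mm .
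\end{equation}
The pair $(\omega_4,0)$ is admissible by \eqref{eq:arc1}, so $\tau(s)<\infty$. The choice $Q=1$ gives $\tau(s)\ge\log s$, so $\tau(s)$ is finite.

For the reverse inequality, given $u\in\mathcal U$ and $T>0$, let $K(u,T)$ be the compact set of probability measures $\mu$ on $[0,\infty]$ with $\int\max\{u,-T\}\dd\mu\ge-\tau(s)$. We claim that these sets have the finite intersection property. They shrink as $T$ grows, so suppose that $K(u_1,T)\cap\dots\cap K(u_r,T)=\emptyset$. Then the compact convex set of vectors $\bigl(\int\max\{u_i,-T\}\dd\mu\bigr)_{i\le r}$ is disjoint from $[-\tau(s),\infty)^r$. Strict separation gives weights $w_i\ge0$ of sum $1$ with
\[
\max_{[0,\infty]}\ \sum_iw_i\max\{u_i,-T\}<-\tau(s).
\]
The functions involved are bounded, so we may take the $w_i$ positive and rational. Then $\sum_iw_iu_i\in\mathcal U$ has maximum less than $-\tau(s)$, which is impossible.

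Hence some $\mu$ lies in every $K(u,T)$. By monotone convergence, $\int u\dd\mu\ge-\tau(s)$ for all $u\in\mathcal U$. Taking $Q=1$ shows that $\mu(\{\infty\})=0$ and that
\[
a:=\tau(s)-\int\log(x+s)\dd\mu\ge0 .
\]
Taking $N=\deg Q$ gives \eqref{eq:admissible} for nonconstant $Q$, and for constants it is trivial. The case $Q=x$ shows that $\mu(\{0\})=0$ and that $\log x$ is integrable. So $(\mu,a)$ is an admissible pair with $h_{(\mu,a)}(s)=\tau(s)$.
\end{proof}

By Proposition \ref{prop:duality}, \eqref{eq:hbounds} and Lemma \ref{lem:reflect}, the function $\tau$ is continuous, and
\begin{equation}\label{eq:tau}
\tau(s)\ge\log(1+s)>0,\qquad\tau(1/s)=\tau(s)-\log s .
\end{equation}
The strict positivity of $\tau$ is what drives the next result.

\begin{proposition}[No escape at either end]\label{prop:structure}
Let $\mm=(\mu,a)$ be admissible with $h_\mm(s)=\tau(s)$ for some $s>0$. Then $a=0$, $\int\log x\dd\mu=0$, and $\mu$ has compact support in $(0,\infty)$.
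\end{proposition}

\begin{proof}
Write $\tau=\tau(s)$. By Lemma \ref{lem:arcsine} and \eqref{eq:tau}, we can fix $L>4$ with $\gamma:=\gamma_L(s)<\tau$. Apply Lemma \ref{lem:sweep} with this $L$ and with some $R>0$. The new pair is admissible, so $h_{\mm'}(s)\ge\tau$ by \eqref{eq:weak}. The integrand in \eqref{eq:cost} is at most $L/R$. Therefore
\[
(1+\delta)\tau\le\tau+\eta\frac LR+(\eta+\delta)\gamma,
\qquad\text{that is,}\qquad
\delta(\tau-\gamma)\le\eta\Bigl(\gamma+\frac LR\Bigr).
\]
On the other hand, $\delta\log(L/4)=b\ge a+\eta\log(4R/L)$. Consequently,
\[
(\tau-\gamma)\,a+\eta\left[(\tau-\gamma)\log\frac{4R}{L}-\Bigl(\gamma+\frac LR\Bigr)\log\frac L4\right]\le0 .
\]
For large $R$ the bracket is positive, which forces $a=0$ and $\eta=0$. So the support of $\mu$ is bounded.

By Lemma \ref{lem:reflect} and \eqref{eq:tau}, the pair $\mm^*$ is admissible and $h_{\mm^*}(1/s)=\tau(1/s)$. Applying what we just proved to $\mm^*$ gives $\int\log x\dd\mu=0$, and shows that the support of $\mu$ stays away from $0$.
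\end{proof}

\begin{corollary}\label{cor:Lambda}
Let $0<c<1$. The minimum of $y_\mm(c)$ over admissible pairs exists and equals $\Lambda(c)$. Every pair that attains it satisfies the conclusions of Proposition \ref{prop:structure}.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:duality}, the infimum of $E_\mm(c)$ over admissible pairs is
\begin{equation}\label{eq:E}
E(c):=\inf_{s>0}\bigl(\tau(s)-(1-c)\log s\bigr),
\end{equation}
and \eqref{eq:Lambda} reads $c\log\Lambda(c)=E(c)-H(c)$. The infimum in \eqref{eq:E} is attained, because $\tau$ is continuous and $\tau(s)\ge\log(1+s)$. A pair that minimizes $h_\mm$ at an optimal $s$ then has $E_\mm(c)=E(c)$.

Conversely, let $\mm=(\mu,a)$ be admissible with $E_\mm(c)=E(c)$, and put $s=s_\mu(c)$. Then $h_\mm(s)=E(c)+(1-c)\log s\le\tau(s)$. Equality holds by \eqref{eq:weak}, so Proposition \ref{prop:structure} applies.
\end{proof}

We call the pairs that attain this minimum \emph{extremal at $c$}. The last lemma of this section connects small values of $c$ with the trace.

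\begin{lemma}\label{lem:smallc}
Let $c_i\to0$, and let $\mm_i$ be admissible pairs with $y_{\mm_i}(c_i)\le Y$. Then a subsequence of $(\mm_i)$ converges to an admissible pair $(\mu,0)$ with $\int x\dd\mu\le Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:profile}, $y_{\mm_i}(c)\le Y$ for all $c\ge c_i$. By Lemma \ref{lem:compact}, a subsequence converges to an admissible pair $\mm=(\mu,a)$ with $y_\mm(c)\le Y$ for all $c\in(0,1)$. Formula \eqref{eq:y} and Lemma \ref{lem:S} give
\[
\frac{e^{a/c}}{S_\mu(-c)}\le y_\mm(c)\le Y .
\]
As $c\to0$, the quantity $1/S_\mu(-c)$ tends to $\int x\dd\mu>0$. Hence $a=0$ and $\int x\dd\mu\le Y$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with the description of all curves, and then turn to their lower envelope.

\begin{proof}[Proof of Theorem \ref{thm:curves}]
Assume (1). By Corollary \ref{cor:limits}, a subsequence of $(\mm_{f_j})$ converges to an admissible pair $\mm$, and $y=y_\mm$. Conversely, if $\mm$ is admissible, the sequence given by Proposition \ref{prop:realize} satisfies (1) with $y=y_\mm$, again by Corollary \ref{cor:limits}. Formula \eqref{eq:y} and the uniqueness of the pair are in Lemma \ref{lem:profile}.
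\end{proof}

Corollaries \ref{cor:limits} and \ref{cor:Lambda} show that, for $f_j\in\FF$ of degrees $n_j\to\infty$,
\begin{equation}\label{eq:liminf}
\liminf_{j\to\infty}M_{k_j}(f_j)\ge\Lambda(c)\qquad\text{whenever }k_j/n_j\to c\in(0,1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
The function $E$ in \eqref{eq:E} is finite and concave on $(0,1)$, so $\Lambda$ is continuous there. By \eqref{eq:tau} we have $E(c)=E(1-c)$. This proves (1) for $0<c<1$, and at the endpoints (1) is trivial.

Let $0<c<c'<1$, and let $\mm=(\mu,0)$ be extremal at $c$. Since $\int\log x\dd\mu=0$, the only Dirac measure that $\mu$ could be is $\delta_1$, and this is excluded by $Q=x-1$. By Lemma \ref{lem:profile},
\[
\Lambda(c')\le y_\mm(c')<y_\mm(c)=\Lambda(c).
\]

Next we treat the endpoints. Applying \eqref{eq:maclaurin} and \eqref{eq:liminf} to a sequence with $M_1(f_j)\to\lambda$ gives $\Lambda(c)\le\lambda$. So $Y:=\lim_{c\to0}\Lambda(c)$ exists, and $Y\le\lambda$. Apply Lemma \ref{lem:smallc} to pairs that are extremal at $c_i\to0$. We obtain an admissible pair $(\mu,0)$ with mean at most $Y$, so $Y\ge\lambda$ by Proposition \ref{prop:mean}. Thus $\Lambda$ is continuous at $0$. By (1), $\Lambda(c)=\Lambda(1-c)^{(1-c)/c}\to1$ as $c\to1$. Hence $\Lambda$ is continuous and strictly decreasing on $[0,1]$.

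It remains to prove (2). The case $c=0$ is Smith's bound $\lambda<2$ \cite[Theorem 1.1]{Smi24}. For $0<c<1$ consider the admissible pair $(\omega_4,0)$. Since $\int s/(x+s)\dd\omega_4=\sqrt{s/(s+4)}$, we find
\[
s_{\omega_4}(u)=\frac{4(1-u)^2}{u(2-u)}\qquad\text{and}\qquad S_{\omega_4}(-u)=\frac{2-u}{4(1-u)} .
\]
Integrating in \eqref{eq:y} gives $y_{(\omega_4,0)}=\sigma$. The support of $\omega_4$ contains $0$, so by Corollary \ref{cor:Lambda} this pair is not extremal at any $c$. Hence $\Lambda(c)<\sigma(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(c,y)$ be the limit of distinct points $(k_j/n_j,M_{k_j}(f_j))$ of $\PP$. The coefficients are integers, so a bounded set contains only finitely many points of $\PP$ that come from a given degree. Hence $n_j\to\infty$. If $0<c<1$, then $y\ge\Lambda(c)$ by \eqref{eq:liminf}. If $c=1$, then $y\ge1$ by \eqref{eq:maclaurin}. If $c=0$, then for each $c'\in(0,1)$ we eventually have $M_{k_j}(f_j)\ge M_{\lceil c'n_j\rceil}(f_j)$. So $y\ge\Lambda(c')$, and letting $c'\to0$ gives $y\ge\lambda$.

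Conversely, let $0<c<1$ and $y\ge\Lambda(c)$. Take $(\mu,0)$ extremal at $c$, and put $a:=c\log(y/\Lambda(c))\ge0$. The pair $\mm=(\mu,a)$ is admissible, and $y_\mm(c)=y$. By Theorem \ref{thm:curves}, the point $(c,y)$ lies in the closure of $\PP$. Since $\Lambda$ is continuous on $[0,1]$, this closure contains the whole region in the statement. The region has no isolated points, so each of its points is a limit point of $\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremal}]
(1) Let $(\mu,0)$ be extremal at $c$. By Corollary \ref{cor:Lambda}, the support of $\mu$ lies in a compact interval $I\subset(0,\infty)$, which we may take of length greater than $4$. The polynomials of Theorem \ref{thm:smith} satisfy $\mm_{f_j}\to(\mu,0)$. They are extremal at $c$ by Corollary \ref{cor:limits}.

(2) By Corollary \ref{cor:limits}, every subsequence of $(\mm_{f_j})$ has a further subsequence that converges to a pair $\mm$, and $\mm$ is extremal at $c$. Corollary \ref{cor:Lambda} gives the claims on the root distributions. Along the same subsequence, Lemma \ref{lem:compact} yields
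\[
0\le\limsup_j\frac1{n_j}\log|f_j(0)|=\limsup_jJ_{\mm_{f_j}}(x)\le J_\mm(x)=0 .
\]
Since $|f_j(0)|\ge1$, this proves that $|f_j(0)|^{1/n_j}\to1$.

(3) Suppose that the claim fails for some $c_i\to0$. By Corollary \ref{cor:limits} there are pairs $\mm_i$ that are extremal at both $c_i$ and $1-c_i$. By Lemma \ref{lem:reflect}, the pair $\mm_i^*$ is also extremal at $c_i$. Apply Lemma \ref{lem:smallc} with $Y=\lambda$ to both sequences. Along a subsequence, $\mm_i\to(\mu,0)$ and $\mm_i^*\to(\mu',0)$, where both limits are admissible and have mean at most $\lambda$. Inversion is continuous on $(0,\infty)$, so $\mu'=\mu^*$. Thus
\[
\int x\dd\mu\le\lambda,\qquad\int\frac1x\dd\mu\le\lambda,\qquad\int\log x\dd\mu=0,
\]
where the last equality comes from testing both limits with $Q=x$.

We finish with the classical substitution $\varphi(x)=x+x^{-1}-2\ge0$. Let $\rho$ be the image of $\mu$ under $\varphi$. If $Q$ has degree $m$, then $x^mQ(\varphi(x))$ is a nonzero integer polynomial, so
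\[
\int\log|Q|\dd\rho=\int\log|x^mQ(\varphi(x))|\dd\mu\ge0 .
\]
Hence $(\rho,0)$ is admissible. Proposition \ref{prop:mean} gives $\lambda\le\int x\dd\rho\le2\lambda-2$, which contradicts $\lambda<2$.
\end{proof}

\section{Examples and applications}\label{sec:applications}

We close by specializing the results to particular ranges of coefficients.

\subsection{A uniform bound with finitely many exceptions}

The trace problem is often stated in terms of finitely many exceptions. Here is the corresponding statement for all coefficients.

\begin{corollary}
For every $\varepsilon>0$, only finitely many $f\in\FF$ have an index $k$ with $M_k(f)\le\Lambda(k/\deg f)-\varepsilon$.
\end{corollary}

\begin{proof}
Suppose that there are such polynomials of unbounded degree. The corresponding points of $\PP$ are bounded, so a subsequence converges to some $(c,y)$ with $y\le\Lambda(c)-\varepsilon$. This contradicts the first part of the proof of Theorem \ref{thm:main}.

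Now fix the degree $n$. The index $k=n$ cannot occur, because $M_n\ge1=\Lambda(1)$. For $k<n$, Newton's inequalities and $e_n\ge1$ give $M_1^{(n-k)/(n-1)}\le M_k^k\le\lambda^k$. So the trace is bounded, and this leaves finitely many $f$.
\end{proof}

By Theorem \ref{thm:main}, the corollary fails for any continuous function that exceeds $\Lambda$ at some point.

\subsection{The first and the last coefficients}

Pritsker \cite{Pri13} asked for the smallest limit point $\ell_m$ of $e_m(f)/\binom nm$ for fixed $m$. He remarked, without giving the argument, that it can be related to $\lambda$. For $f\in\FF$ the relation is $\ell_m=\lambda^m$, and it persists for growing indices.

\begin{corollary}
If $k(n)\ge1$ and $k(n)/n\to0$, then $\liminf M_{k(n)}(f)=\lambda$, where $f\in\FF$ and $n=\deg f\to\infty$.
\end{corollary}

\begin{proof}
The upper bound follows from \eqref{eq:maclaurin}. The lower bound is the case $c=0$ in the proof of Theorem \ref{thm:main}.
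\end{proof}

At the other end, Theorem \ref{thm:curve} gives
\[
\Lambda(c)=\Lambda(1-c)^{(1-c)/c}=1+(1-c)\log\lambda+o(1-c)\qquad\text{as }c\to1 .
\]
In contrast, the slope of $\sigma$ at $c=1$ is infinite.

\subsection{The middle coefficient}

\begin{example}
Choosing $s=1$ in \eqref{eq:Lambda}, and using the bound $t_\Z([0,1])>0.4213$ of \cite{Pri05}, we obtain
\begin{equation}\label{eq:middle}
\Lambda(1/2)\le\frac1{4\,t_\Z([0,1])^2}<1.409 .
\end{equation}
So there are $f\in\FF$ of arbitrarily large degree $n$ with $e_{\lfloor n/2\rfloor}(f)<2.374^n$. For Siegel's polynomials this coefficient grows like $(3\sqrt3/2+o(1))^n$, and $3\sqrt3/2=2.598\ldots$
\end{example}

\begin{remark}
By \eqref{eq:tau}, the function $\sqrt s\,t(s)$ is invariant under $s\mapsto1/s$. The first inequality in \eqref{eq:middle} is an equality exactly when this function attains its maximum at $s=1$. We do not know whether it does.
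\end{remark}

\begin{thebibliography}{BMQS26}

\bibitem[AFPU24]{AFPU24} O. Arizmendi, K. Fujie, D. Perales and Y. Ueda, \emph{$S$-transform in finite free probability}, arXiv preprint, August 2024.

\bibitem[BMQS26]{BMQS26} J. Burgos Gil, R. Menares, B. Qu and M. Sombra, \emph{Closing the gap around the essential minimum of height functions with linear programming}, arXiv:2601.18978.

\bibitem[FRS97]{FRS97} V. Flammang, G. Rhin and C. J. Smyth, \emph{The integer transfinite diameter of intervals and totally real algebraic integers}, J. Th\'eor. Nombres Bordeaux 9 (1997), 137--168.

\bibitem[HM13]{HM13} U. Haagerup and S. M\"oller, \emph{The law of large numbers for the free multiplicative convolution}, in: Operator Algebra and Dynamics, Springer Proc. Math. Stat. 58 (2013), 157--186.

\bibitem[HS76]{HS76} G. Hal\'asz and G. J. Sz\'ekely, \emph{On the elementary symmetric polynomials of independent random variables}, Acta Math. Acad. Sci. Hungar. 28 (1976), 397--400.

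\bibitem[JKM25]{JKM25} J. Jalowy, Z. Kabluchko and A. Marynych, \emph{Zeros and exponential profiles of polynomials I}, arXiv preprint, 2025.

\bibitem[NG26]{NG26} D. Niedbala Giraudin, \emph{A new lower bound for the Schur--Siegel--Smyth trace problem}, arXiv:2609.29298.

\bibitem[OSS25]{OSS25} B. J. Orloski, N. Talebizadeh Sardari and A. Smith, \emph{New lower bounds for the Schur--Siegel--Smyth trace problem}, Math. Comp. 94 (2025), 2005--2040.

\bibitem[PSZ16]{PSZ16} K. Pratt, G. Shakan and A. Zaharescu, \emph{A generalization of the Schur--Siegel--Smyth trace problem}, J. Math. Anal. Appl. 436 (2016), 489--500; arXiv:1511.08837.

\bibitem[Pri05]{Pri05} I. E. Pritsker, \emph{Small polynomials with integer coefficients}, J. Anal. Math. 96 (2005), 151--190.

\bibitem[Pri13]{Pri13} I. E. Pritsker, \emph{Polynomials with integer coefficients and their zeros}, arXiv:1307.6200.

\bibitem[QY26]{QY26} B. Qu and C. Yang, \emph{Limit distribution of algebraic integral points on curves}, arXiv:2609.39505.

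\bibitem[Sch18]{Sch18} I. Schur, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. 1 (1918), 377--402.

\bibitem[Sie45]{Sie45} C. L. Siegel, \emph{The trace of totally positive and real algebraic integers}, Ann. of Math. 46 (1945), 302--312.

\bibitem[Smi24]{Smi24} A. Smith, \emph{Algebraic integers with conjugates in a prescribed distribution}, Ann. of Math. 200 (2024), 71--122; arXiv:2111.12660.

\bibitem[Smy84]{Smy84} C. J. Smyth, \emph{The mean values of totally real algebraic integers}, Math. Comp. 42 (1984), 663--681.

\bibitem[VFO87]{VFO87} W. Van Assche, G. Fano and F. Ortolani, \emph{Asymptotic behaviour of the coefficients of some sequences of polynomials}, SIAM J. Math. Anal. 18 (1987), 1597--1615.

\end{thebibliography}

\end{document}
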